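\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tW}{\widetilde{W}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\len}{length}
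\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Curves of small degree and syzygies of polarized abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a polarized abelian variety $(A,L)$ of any dimension satisfies property $(N_p)$, and that the Koszul groups $K_{p,1}(A,L;dL)$ vanish, if every curve has degree at least $(1+\epsilon)(p+2)$ and every surface has degree at least $C(p+2)$. Here $C$ depends only on $\epsilon$ and the dimension. The bound on curves is asymptotically optimal, and $C$ has to grow as $\epsilon$ goes to zero. The proof uses the multiplier ideal of a determinantal linear series on a power of $A$, a partition inequality for colliding points, and an interpolation theorem for limits of fat points.
\end{abstract}

\maketitle

\section*{Introduction}

A line bundle $L$ on a projective variety satisfies property $(N_p)$ if it defines a projectively normal embedding whose ideal has a resolution that starts with quadrics and stays linear up to step $p$. On an elliptic curve this happens when $\deg L\geq p+3$, by Green's theorem \cite{G84}. Pareschi \cite{P00} extended this to all complex abelian varieties, by proving $(N_p)$ for the $(p+3)$-rd power of any ample line bundle.

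Later work has looked for numerical criteria on the polarization itself. Following Lazarsfeld--Pareschi--Popa \cite{LPP11} and the results on surfaces in \cite{KL19,I18}, Lozovanu \cite{L18} treated abelian threefolds. He proved $(N_p)$, and the vanishing of $K_{p,1}(A,L;dL)$ for $d\geq 2$, when
\[
(L^3)>59(p+2)^3,\qquad (L^2\cdot S)>4(p+2)^2,\qquad (L\cdot \Gamma)>2(p+2)
\]
for all abelian surfaces $S$ and elliptic curves $\Gamma$ in $A$. Ito \cite{I22} lowered the constants $59,4,2$ to $27,4,1$. This settles in dimension three the conjecture of \cite{I18,L18}, which asks that each abelian subvariety $A'$ have degree greater than $((p+2)\dim A')^{\dim A'}$. Jiang \cite{J22} proved it in all dimensions with $2(p+2)$ in place of $p+2$.

Each of these criteria implies that the basepoint-freeness threshold $\beta(L)$ of Jiang--Pareschi \cite{JP20} is less than $1/(p+2)$, which gives $(N_p)$ by Caucci's theorem \cite{C20}. This inequality forces every $k$-dimensional subvariety to have degree greater than $(p+2)^k$, see \cite[\S3]{I22}. The evident obstruction to $(N_p)$ is much smaller: it is a curve of degree at most $p+2$. Our main result says that, up to a factor arbitrarily close to one, this is the only obstruction once surfaces satisfy a bound that is \emph{linear} in $p$.

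\begin{theorem}\label{thm:main}
For any $g\geq 2$ and $0<\epsilon\leq 1$ there is a constant $C=C(g,\epsilon)$ with the following property. Let $(A,L)$ be a $g$-dimensional complex polarized abelian variety and $p\geq 0$ an integer, such that:
\begin{enumerate}
\item $(L^2\cdot S)\ \geq\ C\cdot(p+2)$ for any irreducible surface $S\subseteq A$.
\item $(L\cdot \Gamma)\ \geq\ (1+\epsilon)\cdot(p+2)$ for any irreducible curve $\Gamma\subseteq A$.
\end{enumerate}
Then $(A,L)$ satisfies property $(N_p)$, and $K_{p,q}(A,L;dL)=0$ for all $q,d\geq 1$. One can take $C=C_g\cdot\epsilon^{-g^3-4g}$, where $C_g$ depends only on $g$.
\end{theorem}

Property $(N_p)$ forces all curves to have degree at least $p+3$, so the coefficient in $(2)$ cannot be lowered below one. It is natural to hope that $(2)$ could be replaced by $(L\cdot\Gamma)\geq p+3$. This is false, and it remains false with any constant in place of $3$. In fact $C(g,\epsilon)$ has to grow at least like $1/\epsilon$ (Proposition~\ref{prop:optimal}).

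A first consequence is an asymptotically exact form of Pareschi's theorem, which is uniform over all polarized abelian varieties of a given dimension.

\begin{corollary}\label{cor:powers}
Let $(A,H)$ be a polarized abelian variety of dimension $g\geq2$, and let $\delta$ be the least $H$-degree of a curve in $A$. For any integer $m\geq C(g,\epsilon)$, the line bundle $mH$ satisfies $(N_p)$ if $p+2\leq m\delta/(1+\epsilon)$, and does not satisfy it if $p+2\geq m\delta$.
\end{corollary}

For example, let $(A,H)$ be very general of type $(1,\ldots,1,d)$. The class of any curve is an integer multiple of $H^{g-1}/(g-1)!$, so $\delta\geq gd$. Thus we reach $p+2\approx gmd$, with $m$ independent of $d$. The condition $\beta(mH)<1/(p+2)$ requires $p+2<md^{1/g}$.

For large $p$ the theorem also gives the best constants in a statement of the shape considered in \cite{L18}.

\begin{corollary}\label{cor:threefolds}
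For any $\epsilon>0$ there is $p_0$ with the following property. Let $p\geq p_0$, and let $(A,L)$ be a polarized abelian threefold with
\[
(L^3)\geq\big(\tfrac29+\epsilon\big)(p+2)^3,\quad (L^2\cdot S)\geq\big(\tfrac12+\epsilon\big)(p+2)^2,\quad (L\cdot\Gamma)\geq(1+\epsilon)(p+2)
\]
for all abelian surfaces $S$ and elliptic curves $\Gamma$ in $A$. Then the conclusions of Theorem~\ref{thm:main} hold. None of the constants $\frac29,\frac12,1$ can be lowered.
\end{corollary}

The constant $C$ is very large, so for small $p$ the criterion of \cite{I22} remains the better one on threefolds. Theorem~\ref{thm:main} also does not cover elliptic curves of degree between $p+3$ and $(1+\epsilon)(p+2)$, which \cite{I22} allows. We do not know whether they can be allowed under hypothesis $(1)$.

\subsection*{Strategy of the proof}
Let $n=p+1$, and let $Z\subseteq A^{n+1}$ be the union of the diagonals $\{x_0=x_i\}$. As in \cite{In97,LPP11,ELY16}, the syzygies are controlled by the cohomology of a twist of $\sI_Z$. In \cite{LPP11} this ideal is realized as a multiplier ideal. However, only the part of the cohomology that is alternating in $x_1,\ldots,x_n$ matters, as in \cite{ELY16,A17}. So it is enough to place a multiplier ideal \emph{between} $\sI_Z$ and the ideal $J$ generated by alternating functions, familiar from Haiman's work \cite{H01}.

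We build it from determinants of evaluation maps. One determinant involving all the points is too singular where many of them collide. We therefore split the points into groups and multiply the determinants of the groups. Proposition~\ref{prop:partition} shows that along any collision a suitable splitting reduces the singularity by any prescribed factor. Its proof uses the duality behind the valuated matroid intersection theorem \cite{M96}, in a fractional form.

With reduced points this would lose a factor $g$ on curves, since $g$ is the log-canonical threshold of a point. Instead we thicken each point inside a general hyperplane. The threshold drops almost to $1$, while a transversal curve still meets the fat point with length one. We then need to interpolate on all limits of such fat points. For this we combine differentiation, as in \cite{ELN94,N96}, with Barja's Clifford--Severi inequality \cite{B15}. The use of complete intersections to count conditions is in the spirit of \cite{CP99}, and the final duality argument on curves follows \cite{CFHR99}.

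\section{Preliminary results}

Throughout, $A$ is a complex abelian variety of dimension $g\geq2$, subvarieties are irreducible, and $\equiv$ denotes numerical equivalence.

\subsection{Koszul cohomology}
Let $L$ be ample and globally generated, and let $M_L$ be the kernel of $H^0(L)\otimes\sO_A\to L$. For any line bundle $B$ we have
\begin{equation}\label{eq:koszul}
H^1\big(A,\textstyle\bigwedge^{p+1}M_L\otimes B\otimes L^{q-1}\big)=0\ \Longrightarrow\ K_{p,q}(A,B;L)=0 .
\end{equation}
Property $(N_p)$ means that $K_{j,q+1}(A,\sO_A;L)=K_{j,q}(A,L;L)$ vanishes for all $j\leq p$ and $q\geq1$. See \cite[\S2.1]{I22} for both facts.

\subsection{Separation by rational classes}
Let $N$ be an ample $\QQ$-class and $W\subseteq A$ a finite subscheme. Choose $m\geq1$ such that $m_A^*N\equiv m^2N$ is integral, where $m_A$ is multiplication by $m$, and put $\tW=m_A^{-1}(W)$. We say that $N$ \emph{separates} $W$ if
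\[
H^1(A,Q\otimes\sI_{\tW})=0\quad\text{for every line bundle }Q\equiv m^2N .
\]
This does not depend on $m$, because the direct image of $\sO_A$ under an isogeny is a sum of numerically trivial line bundles. In the language of \cite{JP20} it says that $\sI_W\langle N\rangle$ is IT$(0)$. In particular, $L/(p+2)$ separates the origin exactly when $\beta(L)<1/(p+2)$. For bounded $p$ we will use the following result.

\begin{theorem}[{\cite{JP20,C20}, \cite[\S2.1]{I22}}]\label{thm:caucci}
Let $p\geq0$. If $L/(p+2)$ separates the origin, then $L$ is globally generated and $K_{p,q}(A,L;dL)=0$ for all $q,d\geq1$.
\end{theorem}

\subsection{Multiplier ideals}
Let $\fb\neq0$ be an ideal sheaf on an abelian variety $X$ and $c>0$ a rational number. Write $\alpha(v)>0$ for the log discrepancy of a divisorial valuation $v$ on $X$. An ideal $\fa$ is contained in the multiplier ideal $\sJ(\fb^c)$ if and only if
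\begin{equation}\label{eq:valuative}
v(\fa)+\alpha(v)\ >\ c\cdot v(\fb)\quad\text{for all } v .
\end{equation}
If $\fb\otimes D$ is globally generated and $\sM-cD$ is ample, for line bundles $D$ and $\sM$, then Nadel vanishing gives $H^i(X,\sM\otimes\sJ(\fb^c))=0$ for $i>0$. See \cite[\S9.2 and \S9.4]{PAG}.

\subsection{Lengths and complete intersections}

\begin{lemma}\label{lem:lengths}
\begin{enumerate}
\item If $\fa\subseteq\CC[[u_1,\ldots,u_k]]$ is an ideal of finite colength $\ell$, then $\fa^b$ has colength at most $b^k\ell$.
\item For ideals $I_1,\ldots,I_k$ of a ring $R$,
\[
\len\coker\Big(R\to\bigoplus_iR/I_i\Big)\ =\ \sum_{i\geq2}\len R\big/\big(I_i+(I_1\cap\dots\cap I_{i-1})\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ View $\fa$ as an ideal of the polynomial ring and fix a monomial order. The initial ideal of $\fa^b$ contains the $b$-th powers of the monomials in the initial ideal of $\fa$. These powers generate an ideal of colength $b^k\ell$.

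$(2)$ For two ideals the cokernel is $R/(I_1+I_2)$. The general case follows by induction.
\end{proof}

\begin{lemma}\label{lem:koszul}
Let $G\subseteq A$ be a complete intersection of ample divisors $D_1,\ldots,D_k$, and $Q$ a line bundle with $Q-\sum D_j$ ample. Then $H^i(Q\otimes\sI_G)=0$ and $H^i(Q|_G)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The terms of the Koszul resolution of $Q|_G$ are sums of ample line bundles, which have no higher cohomology on $A$.
\end{proof}

\section{Alternating functions and colliding points}

Fix $n\geq1$ and put $\Sigma=\{1,\ldots,n\}$. On $A^{n+1}$, with coordinates $x_0,\ldots,x_n$ and projections $\pi_0,\ldots,\pi_n$, let $Z$ be the reduced union of the diagonals $\Delta_i=\{x_0=x_i\}$ for $i\in\Sigma$. The symmetric group $\mathfrak S_n$ permutes $x_1,\ldots,x_n$.

\subsection{The ideal of alternating functions}
The sets $U^{n+1}$, with $U\subseteq A$ open and affine, cover $A^{n+1}$. Let $J\subseteq\sI_Z$ be the ideal sheaf generated on $U^{n+1}$ by the determinants $\det\big(h_j(x_i)\big)_{0\leq i,j\leq n}$ with $h_j\in\sO(U)$. Clearing denominators shows that this is compatible with shrinking $U$. These determinants span the functions that are alternating in all $n+1$ variables.

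\begin{lemma}\label{lem:sandwich}
Let $L$ be ample and globally generated, $B$ a line bundle, and $\sM=B\boxtimes L^{\boxtimes n}$. Suppose $J\subseteq\sJ\subseteq\sI_Z$ for an ideal sheaf $\sJ$ with $H^i(\sM\otimes\sJ)=0$. Then $H^i(A,\bigwedge^nM_L\otimes B)=0$.
\end{lemma}

\begin{proof}
The ideal $\sI_Z$ is the tensor product of the $\sI_{\Delta_i}$, as one sees in the coordinates $x_0$ and $x_i-x_0$. By the K\"unneth formula, $R\pi_{0*}(\sM\otimes\sI_Z)=M_L^{\otimes n}\otimes B$. So $H^i(\bigwedge^nM_L\otimes B)$ is the sign-isotypic part of $H^i(\sM\otimes\sI_Z)$.

Let $F\in\sI_Z(U^{n+1})$ be alternating in $x_1,\ldots,x_n$. The function
\[
\Phi(y;x_0,\ldots,x_n)=\sum_{j=0}^n(-1)^jF(y;x_0,\ldots,\widehat{x_j},\ldots,x_n)
\]
is alternating in $x_0,\ldots,x_n$. Hence it is a combination of our determinants, with coefficients that are functions of $y$. For $y=x_0$ the terms with $j\geq1$ vanish, so $F=\Phi|_{y=x_0}$ lies in $J$.

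Now cover $A^{n+1}$ by sets $U^{n+1}$ with $B$ and $L$ trivial on $U$. The \v Cech complexes of $\sM\otimes J$ and $\sM\otimes\sI_Z$ have the same sign-isotypic part. So $H^i(\sM\otimes J)\to H^i(\sM\otimes\sI_Z)$ is an isomorphism on these parts. It is also zero, as it factors through $H^i(\sM\otimes\sJ)$.
\end{proof}

\subsection{Splitting a collision into groups}
Let $\Lambda=\CC[[t]]$. A \emph{configuration} is a finite family of pairwise distinct points $x_i\in A(\Lambda)$. Given one, choose an affine open $U\subseteq A$ containing all the $x_i(0)$, and put $R=\sO(U)\otimes_\CC\Lambda$. For a set $T$ of indices and $i\notin T$, define
\begin{align*}
f(T)&=\len\coker\big(R\to\Lambda^T,\ h\mapsto(h(x_j))_{j\in T}\big),\\
d(i,T)&=\min\{\ord_th(x_i)\ |\ h\in R,\ h(x_j)=0\text{ for all }j\in T\}.
\end{align*}
The length of the cokernel of a matrix over $\Lambda$ is the least order of a maximal minor. So $f(T)$ is the least order of a determinant $\det(h_j(x_i))_{i,j\in T}$ with $h_j\in\sO(U)$. By Lemma~\ref{lem:lengths},
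\begin{equation}\label{eq:increment}
f(T\cup\{i\})=f(T)+d(i,T).
\end{equation}
As $d(i,T)$ is non-negative and increases with $T$, the function $f$ is increasing, and $f(T)+f(T')\leq f(T\cup T')$ for disjoint $T$ and $T'$.

For an integer $a\geq1$ and a rational number $\kappa$, let $\Pi(a,\kappa)$ be the rational polytope of all families $(\lambda_T)$, indexed by the subsets $T\subseteq\Sigma$ with $0\leq|T|\leq a$, such that
\[
\lambda_T\geq0,\qquad\sum_T\lambda_T=\kappa,\qquad\sum_{T\ni i}\lambda_T=1\quad\text{for all }i\in\Sigma .
\]
Its points are the fractional partitions of $\Sigma$ into $\kappa$ groups of size at most $a$.

\begin{proposition}[\textbf{Partition inequality}]\label{prop:partition}
Let $a,b\geq1$ be integers and $\kappa\geq b^g+n/a$. For any configuration $(x_i)_{i\in\Sigma}$ there is a vertex $\lambda$ of $\Pi(a,\kappa)$ with
\[
\sum_T\lambda_Tf(T)\ \leq\ \frac1b\cdot f(\Sigma).
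\]
\end{proposition}

\begin{proof}
For $w\in\RR^\Sigma$ put $w(T)=\sum_{i\in T}w_i$ and $\rho(w)=\max_{T\subseteq\Sigma}\big(w(T)-f(T)\big)$. We claim that
\begin{equation}\label{eq:dual}
w(\Sigma)-b^g\rho(w)\ \leq\ f(\Sigma)/b .
\end{equation}
Assume first that the $w_i$ are non-negative integers. Let $\fa_w$ be the kernel of the evaluation map $R\to\bigoplus_i\Lambda/(t^{w_i})$. The cokernel of this map is presented by the evaluation matrix together with the diagonal matrix $(t^{w_i})$. Taking maximal minors, its length is $\min_T\big(f(T)+w(\Sigma\setminus T)\big)$. Therefore $\fa_w$ has colength $\rho(w)$. We have $\fa_w^b\subseteq\fa_{bw}$, and the completions of $R$ at the points $x_i(0)$ are power series rings in $g+1$ variables. So Lemma~\ref{lem:lengths} gives
\[
b\cdot w(\Sigma)-f(\Sigma)\ \leq\ \rho(bw)\ \leq\ b^{g+1}\rho(w),
\]
which is \eqref{eq:dual}. Substituting $t^l$ for $t$ multiplies $f$ by $l$. Hence \eqref{eq:dual} holds for rational $w\geq0$, and by continuity for real $w\geq0$. Finally, replacing the negative entries of $w$ by zero increases $w(\Sigma)$ and does not change $\rho(w)$, as $f$ is increasing. This proves the claim.

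The polytope $\Pi(n,b^g)$ is non-empty. By linear programming duality, the minimum of $\sum\lambda_Tf(T)$ on it is the maximum of $w(\Sigma)-b^gu$ over all $(w,u)$ with $w(T)-u\leq f(T)$ for every $T$. These constraints say that $u\geq\rho(w)$. So by \eqref{eq:dual} the minimum is at most $f(\Sigma)/b$.

Take a minimizer, and cut each non-empty $T$ into $\lceil|T|/a\rceil$ sets of size at most $a$, each with weight $\lambda_T$. This does not increase $\sum\lambda_Tf(T)$. The total weight becomes at most $\sum\lambda_T(1+|T|/a)=b^g+n/a$. Adding weight to the empty set, we get a point of $\Pi(a,\kappa)$ satisfying the inequality. As the inequality is linear, some vertex satisfies it too.
\end{proof}

\section{Infinitesimal picture of abelian varieties}

In this section we introduce the fat points used in the construction, and show that their limits can be separated under an almost optimal condition on curves.

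\subsection{Fat points in a hyperplane}
There are countably many abelian subvarieties of $A$. So we can choose linear coordinates $z_1,\ldots,z_g$ on the universal cover such that $dz_1$ vanishes identically on no non-zero abelian subvariety. Then $dz_1$ vanishes identically on no curve $\Gamma$, since it would also vanish on the abelian subvariety generated by $\Gamma-\Gamma$. Let $\partial_1,\ldots,\partial_g$ be the corresponding invariant vector fields.

For $\nu\geq1$ let $Y_\nu\subseteq A$ be the subscheme supported at the origin and defined by the ideal $(z_1)+(z_2,\ldots,z_g)^\nu$. This ideal is monomial. Its colength and log-canonical threshold are
\[
s_\nu=\binom{\nu+g-2}{g-1}\qquad\text{and}\qquad c_\nu=1+\frac{g-1}{\nu}.
\]

For a configuration $(x_i)_{i\in T}$, let $\sW_\nu\subseteq A\times\operatorname{Spec}\Lambda$ be the scheme-theoretic union of the translates $x_i+Y_\nu$. It is finite and flat of degree $s_\nu|T|$ over $\Lambda$. We call its special fibre $W_\nu\subseteq A$ a \emph{$\nu$-cluster of $|T|$ points}. The fields $\partial_2,\ldots,\partial_g$ map the ideal of $Y_{\nu+1}$ into that of $Y_\nu$. This property survives translation, intersection of ideals and reduction modulo $t$. Hence
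\begin{equation}\label{eq:derivative}
W_\nu\subseteq W_{\nu+1}\qquad\text{and}\qquad\partial_j\big(\sI_{W_{\nu+1}}\big)\subseteq\sI_{W_\nu}\quad\text{for }j\geq2 .
\end{equation}
The same holds for the preimages under $m_A$.

\subsection{Complete intersection curves through a finite scheme}
We use the following form of the Clifford--Severi inequality \cite[Main Theorem (i)]{B15}. Let $\pi:X\to A$ be a birational morphism from a smooth projective variety and $M$ a nef line bundle on $X$. Then
\begin{equation}\label{eq:barja}
(M^g)\ \geq\ g!\cdot h^0(X,M\otimes\pi^*\xi)\quad\text{for general }\xi\in\operatorname{Pic}^0(A).
\end{equation}

\begin{lemma}\label{lem:ci}
Let $W\subseteq A$ be a finite subscheme of length $\ell$, and $H$ an ample $\QQ$-class with $(H^{\dim V}\cdot V)>g!\,\ell$ for all subvarieties $V\subseteq A$ of dimension at least two. If $P=m^2H$ is integral, then $\tW=m_A^{-1}(W)$ lies on a curve that is a complete intersection of $g-1$ divisors of class $P$.
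\end{lemma}

\begin{proof}
Among the line bundles $Q\equiv P$, let $\Omega$ be the open set where $h^0(Q\otimes\sI_{\tW})$ is minimal. The minimum is at least $(P^g)/g!-m^{2g}\ell$, which is positive. Let $\fb$ be the sum over $Q\in\Omega$ of the base ideals of $H^0(Q\otimes\sI_{\tW})$. It is invariant under translation by $m$-torsion points.

Let $\pi:X\to A$ be a log resolution with $\fb\cdot\sO_X=\sO_X(-F)$, and put $M=\pi^*P-F$. Every point of $X$ is avoided by an effective divisor of class $M$, so $M$ is nef. By \eqref{eq:barja},
\[
g!\,m^{2g}\ell\ \geq\ (P^g)-(M^g)\ =\ \sum_{j=0}^{g-1}\big(\pi^*P^j\cdot M^{g-1-j}\cdot F\big).
\]
Each component of $F$ contributes non-negatively to each term. Let $V'$ be a $j$-dimensional irreducible component of the zero locus of $\fb$. The components of $F$ mapping onto $V'$ contribute to the $j$-th term $(P^j\cdot V')$ times the Samuel multiplicity of $\fb$ along $V'$, see \cite[\S4.3]{F}. Put $V=m_A(V')$. All components of $m_A^{-1}(V)$ are translates of $V'$ by $m$-torsion points, so they contribute in the same way. Thus $g!\,m^{2g}\ell\geq m^{2g}(H^j\cdot V)$, which forces $j\leq1$.

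So the divisors in our family have a common zero locus of dimension at most one. The family is irreducible, being a projective bundle over $\Omega$. Hence $g-1$ general members meet in a curve.
\end{proof}

\subsection{Differentials and interpolation}

\begin{proposition}[\textbf{Interpolation on clusters}]\label{prop:interpolation}
For any $\nu\geq1$ and $0<\theta\leq1$ there is a constant $C_1(\nu,\theta)=O_g(\nu^{g-1}\theta^{1-2g})$ with the following property. Let $a\geq1$, and let $N$ be an ample $\QQ$-class with
\[
(N\cdot\Gamma)\geq(1+\theta)a\qquad\text{and}\qquad(N^{\dim V}\cdot V)\geq C_1(\nu,\theta)\cdot a
\]
for all curves $\Gamma$ and all subvarieties $V$ of dimension at least two. Then $N$ separates every $\nu$-cluster of at most $a$ points.
\end{proposition}

\begin{proof}
We have $s_{\mu+\nu-1}/s_\mu\leq(1+\nu/\mu)^{g-1}$. So we can choose integers $e>3g+1$ and $\mu\geq1$, with $e=O_g(1/\theta)$ and $\mu=O_g(\nu/\theta)$, such that
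\begin{equation}\label{eq:choice}
s_\mu\Big(1-\frac{3g+1}{e}\Big)(1+\theta)\ >\ s_{\mu+\nu-1}.
\end{equation}
Set $C_1(\nu,\theta)=2\,g!\,e^gs_{\mu+\nu-1}$.

Put $H=N/e$ and choose $m$ with $P=m^2H$ integral. Fix a configuration of at most $a$ points, and let $\tW\subseteq\tW'$ be the preimages under $m_A$ of $W_\nu\subseteq W_{\mu+\nu-1}$. By Lemma~\ref{lem:ci}, $\tW'$ lies on a curve $G_0$ that is a complete intersection of $g-1$ divisors of class $P$. For an irreducible curve $\Gamma'$, let $\tau(\Gamma')$ be the degree of the divisor cut out by $\sI_{\tW}$ on its normalization. Call $\Gamma'$ \emph{bad} if
\[
\tau(\Gamma')\ >\ (e-2g-1)(P\cdot\Gamma').
\]

\textbf{Step 1.} \emph{Let $Q\equiv kP$ with $k\leq e-2g-1$. Any section $\sigma$ of $Q\otimes\sI_{\tW'}$ has multiplicity at least $\mu$ along any bad curve $\Gamma'$.}

Suppose the multiplicity is $j<\mu$. In a local trivialization of $Q$, all derivatives of $\sigma$ of order less than $j$ vanish on $\Gamma'$. So each $\partial^\gamma\sigma|_{\Gamma'}$ with $|\gamma|=j$ is a well-defined global section of $Q|_{\Gamma'}$. At a general point $y\in\Gamma'$ the leading form of $\sigma$ is a non-zero polynomial of degree $j$ on $T_yA/T_y\Gamma'$, and the hyperplane $\{dz_1=0\}$ maps isomorphically onto this quotient. Hence $\partial^\gamma\sigma|_{\Gamma'}\neq0$ for some monomial $\partial^\gamma$ of degree $j$ in $\partial_2,\ldots,\partial_g$. By \eqref{eq:derivative} this section vanishes on $\tW\cap\Gamma'$. Thus $\tau(\Gamma')\leq(Q\cdot\Gamma')$, a contradiction.

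\textbf{Step 2.} \emph{There are no bad curves.}

Suppose $\Gamma'$ is bad and put $\Gamma=m_A(\Gamma')$. As $\tW$ is invariant under $m$-torsion translations, all components of $m_A^{-1}(\Gamma)$ are bad. Let $G$ be the curve defined by the $\mu$-th symbolic power of the ideal of $m_A^{-1}(\Gamma)$. It has no embedded points, and its cycle is $s_\mu\cdot m_A^{-1}(\Gamma)$. By Step~1 we have $G\subseteq G_0$.

Take a line bundle $Q\equiv(e-2g-1)P$ and an effective divisor $D\equiv(e-3g-1)P$ meeting $G_0$ properly. Apply Lemma~\ref{lem:koszul} to the finite scheme $G_0\cap D$. It shows that $H^0(Q)\to H^0(Q|_{G\cap D})$ is surjective. By Step~1 this map kills $H^0(Q\otimes\sI_{\tW'})$. Therefore $(D\cdot G)\leq\len\tW'$, and so
\[
m^{2g}s_\mu\Big(1-\frac{3g+1}{e}\Big)(N\cdot\Gamma)\ \leq\ m^{2g}s_{\mu+\nu-1}\cdot a .
\]
This contradicts \eqref{eq:choice}.

\textbf{Step 3.} \emph{$H^1(Q\otimes\sI_{\tW})=0$ for any $Q\equiv eP=m^2N$.}

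Suppose not. Since $H^1(Q\otimes\sI_{G_0})=0$ by Lemma~\ref{lem:koszul}, Serre duality on $G_0$ gives a non-zero map
\[
Q\otimes\big(\sI_{\tW}\cdot\sO_{G_0}\big)\longrightarrow\omega_{G_0}.
\]
Its image $\sF$ is pure of dimension one. Let $G\subseteq G_0$ now be the curve defined by the annihilator of $\sF$. It has no embedded or isolated points. We have $\sF\simeq Q\otimes(\sI_{\tW}\cdot\sO_G)$, since both sheaves are the quotient of $Q\otimes\sI_{\tW}\otimes\sO_G$ by its largest subsheaf of finite length.

Take a line bundle $Q'\equiv gP$. By Lemma~\ref{lem:koszul}, $H^1(Q'|_{G_0})=0$. Hence $H^1(Q'|_G)=0$, and by duality $H^0(\sF\otimes Q'^{-1})=0$. Riemann--Roch on $G$ then gives
\[
\chi(\sO_G)+g(P\cdot G)\ \geq\ 0\ \geq\ \chi(\sO_G)+(e-g)(P\cdot G)-\len(\tW\cap G).
\]
So $\len(\tW\cap G)\geq(e-2g)(P\cdot G)$.

On the other hand, write the cycle of $G$ as $\sum k_j\Gamma_j$. At each point of $\tW\cap G$ replace $\sI_{\tW}$ by the principal ideal of a general linear combination of its generators. This can only increase the colength in $\sO_G$. As $G$ is Cohen--Macaulay, the new colengths add up to $\sum k_j\tau(\Gamma_j)$. By Step~2 this sum is at most $(e-2g-1)(P\cdot G)$, a contradiction.
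\end{proof}

\section{Syzygies vs. determinantal ideals on abelian varieties}

We now construct the multiplier ideal required by Lemma~\ref{lem:sandwich}.

\begin{theorem}[\textbf{Syzygies vs. clusters}]\label{thm:vanishing}
Let $n,a,\nu\geq1$ be integers. Put $s=s_\nu$, $c=c_\nu$ and $b=c\nu s=(\nu+g-1)s$, and let $\kappa\geq b^g+n/a$ be rational. Suppose the ample $\QQ$-class $N$ separates every $\nu$-cluster of at most $a+1$ points. Let $L$ and $B$ be line bundles such that $L$ is globally generated and both $L-csN$ and $B-c\kappa N$ are ample. Then
\[
H^i\big(A,\textstyle\bigwedge^nM_L\otimes B\big)=0\quad\text{for all }i>0 .
\]
\end{theorem}

\begin{proof}
Take a line bundle $Q\equiv m^2N$ and put $E=m_{A*}Q$, a vector bundle of rank $r=m^{2g}$. Since $m_A^*E$ is a sum of $r$ translates of $Q$, we have $\det E\equiv rN$. By the projection formula, $H^0(E)\to H^0(E|_W)$ is surjective for every $\nu$-cluster $W$ of at most $a+1$ points.

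Write $Y=Y_\nu$. Let $E^Y$ be the vector bundle on $A$ with fibre $H^0(E|_{x+Y})$ at $x$. A composition series of $\sO_Y$ makes $E^Y$ an iterated extension of $s$ copies of $E$. For $i\in\Sigma$, let $\fq_i$ be the ideal on $A^{n+1}$ obtained by pulling back $\sI_Y$ under $x_0-x_i$.

\textbf{Step 1.} \emph{The determinantal ideals.} For $T\subseteq\Sigma$ with $|T|\leq a$, let $\fc_T$ be the ideal of minors of size $r(1+s|T|)$ of the evaluation map
\begin{equation}\label{eq:evaluation}
H^0(E)\otimes\sO_{A^{n+1}}\longrightarrow\pi_0^*E\oplus\bigoplus_{i\in T}\pi_i^*E^Y .
\end{equation}
It becomes globally generated after twisting by $\pi_0^*\det E\otimes\bigotimes_{i\in T}\pi_i^*(\det E)^s$.

Let $i\in T$. On the subscheme defined by $\fq_i$, evaluation at $x_0$ factors through $\pi_i^*E^Y$. So, locally and after row operations, the $r$ rows belonging to $\pi_0^*E$ have their entries in $\fq_i$. Hence
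\begin{equation}\label{eq:lower}
\fc_T\subseteq\fq_i^r\quad\text{for all }i\in T .
\end{equation}

\textbf{Step 2.} \emph{Their singularities.} Let $v$ be a divisorial valuation on $A^{n+1}$. On a smooth model carrying its divisor, take an arc meeting that divisor transversally at a general point. Its image is a configuration $(x_0,\ldots,x_n)$, along which each of the ideals $J$, $\fq_i$, $\fc_T$ has order equal to its value under $v$. In particular $v(J)=f(\Sigma\cup\{0\})$. We claim that
\begin{equation}\label{eq:upper}
v(\fc_T)\ \leq\ r\Big(\sum_{i\in T}v(\fq_i)+\nu s\cdot f(T)\Big).
\end{equation}

Let $I_0\subseteq R$ be the ideal of $x_0$, and $I_i$ the ideal of $x_i+Y$ for $i\in T$. Their intersection defines a closed subscheme $\sW'$ of the scheme $\sW_\nu$ attached to $T\cup\{0\}$. By Nakayama's lemma $H^0(E)\otimes\Lambda$ surjects onto $H^0(E|_{\sW_\nu})$, and so onto $H^0(E|_{\sW'})$. Moreover $E$ is trivial on the semi-local scheme $\sW'$. As $v(\fc_T)$ is the length of the cokernel of \eqref{eq:evaluation} along the arc, we get
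\[
v(\fc_T)=r\cdot\len\coker\Big(R\to R/I_0\oplus\bigoplus_{i\in T}R/I_i\Big).
\]

We compute this length by Lemma~\ref{lem:lengths}, taking the indices in $T$ in increasing order and the index $0$ last. The last term is at most $\sum_{i\in T}v(\fq_i)$, since $\bigcap I_i\supseteq\prod I_i$. For $i\in T$ put $T_i=\{j\in T\,|\,j<i\}$. Choose $h\in R$ vanishing at the $x_j$ with $j\in T_i$, such that $\ord_th(x_i)=d(i,T_i)$. The ideal $\sI_Y$ contains the $\nu$-th power of the maximal ideal, so $h^\nu\in I_j$ for $j\in T_i$. Multiplication by $h^\nu$ on the free $\Lambda$-module $R/I_i$ of rank $s$ has determinant $h(x_i)^{\nu s}$. So the term with index $i$ is at most $\nu s\cdot d(i,T_i)$. By \eqref{eq:increment} these bounds add up to $\nu s\cdot f(T)$, which proves \eqref{eq:upper}.

\textbf{Step 3.} \emph{The multiplier ideal.} Let $l$ be a common denominator for the vertices of $\Pi(a,\kappa)$. Summing over these vertices $\lambda$, define
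\[
\fb=\sum_\lambda\prod_T\fc_T^{\,l\lambda_T}\qquad\text{and}\qquad\sJ=\sJ\big(\fb^{c/(lr)}\big).
\]
The ideal $\fb$ becomes globally generated after twisting by $(\det E)^{l\kappa}\boxtimes\big((\det E)^{ls}\big)^{\boxtimes n}$. By our ampleness assumptions and Nadel vanishing, $(B\boxtimes L^{\boxtimes n})\otimes\sJ$ has no higher cohomology. By Lemma~\ref{lem:sandwich} it remains to show that $J\subseteq\sJ\subseteq\sI_Z$.

By \eqref{eq:lower} we have $\fb\subseteq\fq_i^{lr}$ for all $i\in\Sigma$. As $c$ is the log-canonical threshold of $\sI_Y$, we get $\sJ\subseteq\sJ(\fq_i^c)\subseteq\sI_{\Delta_i}$. So $\sJ\subseteq\sI_Z$.

For the other inclusion let $v$ be a divisorial valuation. Take the vertex given by Proposition~\ref{prop:partition} for the points $x_1,\ldots,x_n$ of Step~2. Since $b=c\nu s$, inequality \eqref{eq:upper} yields
\[
\frac{c}{lr}\,v(\fb)\ \leq\ c\sum_{i\in\Sigma}v(\fq_i)+f(\Sigma).
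\]
The map $(x_0-x_i)_{i\in\Sigma}:A^{n+1}\to A^n$ is smooth, and a product of log-canonical pairs is log-canonical. Hence $c\sum v(\fq_i)\leq\alpha(v)$. We also have $f(\Sigma)\leq f(\Sigma)+d(0,\Sigma)=v(J)$. If all the $v(\fq_i)$ vanish, the first of these two inequalities is strict. Otherwise $x_0(0)=x_i(0)$ for some $i$, so $d(0,\Sigma)>0$ and the second is strict. In both cases $\frac{c}{lr}v(\fb)<\alpha(v)+v(J)$. By \eqref{eq:valuative}, $J\subseteq\sJ$.
\end{proof}

\section{Proofs of the main results}

\subsection{Higher syzygies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=1/\lceil10/\epsilon\rceil$, so that $(1+\theta)^5\leq1+\epsilon$. Define the integers
\[
\nu=\frac{g-1}{\theta},\qquad s=s_\nu,\qquad b=(\nu+g-1)s,\qquad k=\frac{b^g}{\theta}.
\]
Then $c=c_\nu=1+\theta$. We take
\[
C=\max\Big\{(2k/\theta)^{g-1}\,C_1(1,\theta),\ \ (2k)^g\,C_1(\nu,\theta)\Big\}.
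\]
Since $k=O_g(\theta^{-g^2-1})$, we have $C=O_g(\epsilon^{-g^3-4g})$.

Let $V$ be a subvariety of dimension at least two. Cutting it with general translates of a divisor in $|L|$ gives an effective $2$-cycle of the same degree. So $(1)$ implies
\[
(L^{\dim V}\cdot V)\ \geq\ C(p+2).
\]
The hypotheses for $p$ imply those for all smaller values. So it suffices to prove that $L$ is globally generated and that $K_{p,q}(A,L;dL)=0$ for $q,d\geq1$. Put $n=p+1$.

\textbf{Case 1:} $n<2k/\theta$. The class $N=L/(p+2)$ has degree at least $1+\theta$ on curves. On subvarieties of higher dimension its degree is at least $C/(p+2)^{g-1}\geq C_1(1,\theta)$. By Proposition~\ref{prop:interpolation}, $N$ separates the origin, and Theorem~\ref{thm:caucci} applies. Taking $p=0$, this also shows that $L$ is globally generated in the next case.

\textbf{Case 2:} $n\geq2k/\theta$. Put
\[
a=\lceil n/k\rceil,\qquad\kappa=(1+\theta)k,\qquad N=\frac{L}{(1+\theta)^3k}.
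\]
Then $\kappa=b^g+k\geq b^g+n/a$, and $a+1\leq n/k+2\leq(1+\theta)n/k$. For a curve $\Gamma$ and a subvariety $V$ of dimension at least two we get
\[
(N\cdot\Gamma)\geq(1+\theta)^2\,\frac nk\geq(1+\theta)(a+1),\qquad(N^{\dim V}\cdot V)\geq\frac{Cn}{(2k)^g}\geq C_1(\nu,\theta)(a+1).
\]
By Proposition~\ref{prop:interpolation}, $N$ separates every $\nu$-cluster of at most $a+1$ points. Furthermore $c\kappa N=L/(1+\theta)$ and $s\leq\kappa$. So Theorem~\ref{thm:vanishing} gives
\[
H^1\big(A,\textstyle\bigwedge^{p+1}M_{dL}\otimes L^u\big)=0\quad\text{for all }d,u\geq1 ,
\]
and we conclude by \eqref{eq:koszul}.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{prop:optimal}
\begin{enumerate}
\item If $(A,L)$ satisfies $(N_p)$, then $(L\cdot\Gamma)\geq p+3$ for every curve $\Gamma\subseteq A$.
\item Let $g,m,d\geq2$ be integers and $p+2=2d(m-1)$. There is a $g$-dimensional polarized abelian variety that does not satisfy $(N_p)$, on which all curves have degree at least $\frac{m}{m-1}(p+2)=p+2+2d$ and all surfaces have degree at least $m(p+2)$.
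\end{enumerate}
In particular, $C\big(g,\frac1{m-1}\big)>m$ for any constant as in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
We use \cite[Theorem 1.1]{EGHP05}. It says that if $(N_p)$ holds with $p\geq1$, and a linear space $\LL$ of dimension at most $p$ meets $A$ in a finite scheme, then this scheme has length at most $\dim\LL+1$.

$(1)$ For $p=0$ the line bundle $L$ is very ample, and $A$ contains no lines or conics. Let $p\geq1$. Take a linear space $\LL$ of least dimension $k$ containing an irreducible curve of $A$. This curve spans $\LL$ and is not rational, so its degree is at least $k+1$. A hyperplane of $\LL$ then meets $A$ in a finite scheme of length at least $k+1$. Hence $k-1>p$. So every curve in $A$ spans a space of dimension at least $p+2$, and has degree at least $p+3$.

It follows that any linear space of dimension at most $p$ meets $A$ in a finite scheme. So $(N_p)$ also implies that every subscheme of length $p+2$ imposes independent conditions on $|L|$.

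$(2)$ Let $A_0$ be an abelian surface whose N\'eron--Severi group is generated by an ample $H$ with $(H^2)=2d$, and put $L_0=mH$. Curves have degree at least $2dm$, and $(L_0^2)=2dm^2>m(p+2)$. Let $W$ be a proper intersection of two curves, of classes $H$ and $(m-1)H$, whose sum lies in $|L_0|$. It has length $p+2$, and its Koszul resolution gives $H^1(L_0\otimes\sI_W)\simeq H^2(\sO_{A_0})\neq0$. So $(N_p)$ fails.

For $g>2$ take $(A_0\times A_1,\,L_0\boxtimes L_1^u)$, with $L_1$ ample and $u\gg0$. Curves and surfaces that are not contracted in $A_1$ have degree at least $u$, and $W\times\{0\}$ still fails to impose independent conditions.
\end{proof}

\subsection{Powers of a polarization and abelian threefolds}

\begin{proof}[Proof of Corollary~\ref{cor:powers}]
Cutting a surface $S$ with a general translate of a divisor in $|H|$ shows that $(H^2\cdot S)\geq\delta$. If $(1+\epsilon)(p+2)\leq m\delta$, then $((mH)^2\cdot S)\geq m^2\delta\geq C(p+2)$, and Theorem~\ref{thm:main} applies. The second assertion is Proposition~\ref{prop:optimal}(1).
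\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threefolds}]
Let $\Gamma$ be a non-elliptic curve, translated to pass through the origin. If it generates $A$, Debarre's inequality \cite{D94} gives $(L\cdot\Gamma)\geq3\sqrt[3]{(L^3)/6}$. If it generates an abelian surface $S$, then $(\Gamma^2)\geq2$ on $S$, and the Hodge index theorem gives $(L\cdot\Gamma)^2\geq2(L^2\cdot S)$. So all curves have degree at least $(1+\epsilon')(p+2)$, for some $0<\epsilon'\leq1$ depending only on $\epsilon$.

By Nakamaye's theorem \cite{N96}, in the form given in \cite[\S3]{I22}, the Seshadri constant of $L$ is at least the minimum of $(L^{\dim A'}\cdot A')^{1/\dim A'}/\dim A'$ over the non-zero abelian subvarieties $A'$. Here this is at least $(p+2)/5$. Hence every surface has degree at least $(p+2)^2/25$, and Theorem~\ref{thm:main} applies once $p+2\geq25\,C(3,\epsilon')$.

For the last assertion let $(A_0,\Theta)$ be a simple Jacobian of dimension $\gamma\in\{1,2,3\}$, and let $p+2=\gamma m$. With respect to $m\Theta$, the Abel--Jacobi curve has degree $p+2$ and $A_0$ has degree $\frac{\gamma!}{\gamma^\gamma}(p+2)^\gamma$. Take the product with a sufficiently positive polarized abelian variety of dimension $3-\gamma$. All non-zero abelian subvarieties other than $A_0$ then have arbitrarily large degree, and $(N_p)$ fails by Proposition~\ref{prop:optimal}(1). The three values of $\gamma!/\gamma^\gamma$ are $1$, $\frac12$ and $\frac29$.
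\end{proof}

\end{document}
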